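\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\title{Stochastic adding machines, Julia sets and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37F50, 47A10; Secondary: 11R06, 37A30, 60J10.}
\keywords{Stochastic adding machines, Bratteli diagrams, spectrum of transition operators, Julia sets, Pisot and Salem numbers.}

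\begin{document}

\begin{abstract}
We show that the topology of the spectrum of a stochastic adding machine detects Pisot numbers. Consider a stationary Bratteli diagram whose incidence matrix is primitive, has row sums at least two and has irreducible characteristic polynomial, and let each carry succeed with probability $p$. If the Perron eigenvalue is a Pisot number, then for all $p$ close to $1$ the spectrum of the transition operator is a quasidisk and equals a slice of a filled Julia set. Otherwise the spectrum has infinitely many connected components for every $0<p<1$. For $2\times 2$ matrices we obtain the dichotomy without assuming irreducibility. In particular, we prove a conjecture of Caprio, Messaoudi and Valle.
\end{abstract}

\maketitle

\section{Introduction}

The filled Julia set of a polynomial map $g$ of $\C^l$ consists of the points whose orbit under $g$ stays bounded. For $l=1$, Fatou and Julia showed that this set is connected exactly when it contains all the critical points of $g$ (see \cite{CG}). For $l\geq 2$ one is often led to intersect it with a line that is not invariant under $g$, and their criterion is then no longer available.

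Such sets occur as spectra of Markov chains. Killeen and Taylor \cite{KT} considered a machine that adds $1$ in base $2$, in which each carry succeeds with probability $p$ and the first failure ends the computation. They found that the spectrum of its transition operator is a quadratic filled Julia set. Other bases and variable probabilities are treated in \cite{MSV}, \cite{MV} and \cite{CMTV}, where the dynamics is still one-dimensional. In particular, Messaoudi, Sester and Valle \cite{MSV} proved that in an integer base the spectrum is bounded by a quasicircle when failures are rare. The Fibonacci machine (\cite{MS}, \cite{Cap}) leads to the map $(x,y)\mapsto(xy+c,x)$. El Abdalaoui, Bonnot, Messaoudi and Sester \cite{EBMS} proved that the diagonal slice of its filled Julia set is a quasidisk for small $|c|$, and indicated an extension to the maps $(x^ay^b+c,x)$.

Caprio, Messaoudi and Valle \cite{CMV} placed these examples in a common framework by attaching a machine to the Vershik map of an ordered Bratteli diagram. For a stationary diagram with incidence matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, they related the spectrum to a slice $\mathcal E$ of a filled Julia set in $\C^2$. Assuming $\det M<0$ and $bc>(\det M)^2$, they showed that $\mathcal E$ is disconnected for $p<1/2$, and they conjectured that it is connected for all $p$ close to $1$.

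For $p=1$ the transition operator is a shift, and its spectrum is the closed unit disk for every diagram. The general question is therefore which diagrams keep a connected spectrum under small noise. In this paper we prove the conjecture and show that the answer to the general question is arithmetic. Let $M$ be a primitive matrix of any size, with row sums at least two and irreducible characteristic polynomial, and let $\theta$ be its Perron eigenvalue. Our main result, Theorem \ref{main}, is the following dichotomy.
\begin{itemize}
\item \emph{If $\theta$ is a Pisot number, then for all $p$ close to $1$ the spectrum equals $\mathcal E$ and is a closed quasidisk.}
\item \emph{If $\theta$ is not a Pisot number, then for every $p\in(0,1)$ the spectrum has infinitely many connected components.}
\end{itemize}
Theorem \ref{two} gives the corresponding statement for $2\times2$ matrices, with no irreducibility assumption.

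The first half is proved with a holomorphic motion, an idea taken from \cite{EBMS}. Most of the work goes into the second half, which is not perturbative. We first show that finitely many components force uniform bounds on the polynomials that define the spectrum. This step uses a local form of the Wronskian method for greatest common divisors of Corvaja and Zannier \cite{CZ}; see Levin and Wang \cite{LW} for several variables. The bounds leave only Pisot and Salem numbers. To exclude Salem numbers we prove that a certain invariant line field is transcendental, and then construct an auxiliary differential polynomial in the manner of Mahler's method \cite{Ni}.

Section \ref{sec:machine} recalls the machine and describes its spectrum. In Section \ref{sec:top} we state the theorems and treat the Pisot case. Section \ref{sec:finite} contains the uniform bounds. Section \ref{sec:neutral} deals with eigenvalues of modulus one and completes the proofs. Section \ref{sec:gen} lists what remains open.

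\section{Stochastic machines of stationary Bratteli diagrams}\label{sec:machine}

\subsection{The machine}

Consider an ordered Bratteli diagram with $l$ vertices at each level $n\geq0$, and with $M_{ij}$ edges from vertex $j$ of level $n$ to vertex $i$ of level $n+1$. The order is arbitrary. \emph{Throughout the paper $M$ is primitive and each of its rows has sum at least two.} The second condition is Hypothesis A of \cite{CMV}.

Fix a minimal infinite path that is not cofinal with a maximal one. Its orbit under the Vershik map is the set of paths cofinal with it, and we identify this orbit with $\Z_+$. The paths of the orbit that coincide with a given one from level $n$ on form an interval of $\Z_+$. We call it an \emph{$n$-block}, and its \emph{type} is the common vertex at level $n$. Thus $0$-blocks are points, and an $(n+1)$-block of type $i$ is a union of consecutive $n$-blocks, $M_{ij}$ of which have type $j$. By primitivity every type occurs at every level.

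\begin{Definition}[\cite{CMV}]
Let $0<p<1$ and $q=1-p$. For $N\in\Z_+$, let $k\geq 0$ be the largest integer such that $N$ is the last point of its $k$-block. The \emph{stochastic adding machine} moves from $N$ to $N+1$ with probability $p^{k+1}$, and to the first point of the $j$-block of $N$ with probability $p^jq$, for $0\leq j\leq k$. Its transition operator on $l^\infty(\Z_+)$ is denoted by $S$, and the spectrum of $S$ by $\sigma(S)$.
\end{Definition}

\subsection{The spectrum}

Let $M_i$ be the $i$-th row of $M$, let $\ee_j$ be the unit vectors, and let $\one$ be the column of ones. For $z\in\C^l$ and an integer row vector $\beta$, write $z^\beta=\prod_j z_j^{\beta_j}$. Inequalities between vectors are coordinatewise. Put $\kappa=q/p$ and
\[
g(z)=\Big(\frac{z^{M_i}-q}{p}\Big)_{1\leq i\leq l},\qquad u_n(t)=g^n(t\one),\qquad h_n=M^n\one .
\]
Then $u_{n,i}$ is a polynomial in $t$ of degree $h_{n,i}$. Let $\theta$ be the Perron eigenvalue of $M$, and let $\rho$ and $r$ be the positive left and right eigenvectors with $\rho\one=\rho r=1$. Then $\theta^{-n}h_n\to r$.

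On $\mathcal U=\{z:\min_i|z_i|>1\}$ we have
\begin{equation}\label{trap}
\min_j|z_j|^2\leq|z^{M_i}|\leq|g_i(z)|\leq \tfrac2p\,|z^{M_i}| .
\end{equation}
So $g(\mathcal U)\subset\mathcal U$, and all coordinates of an orbit in $\mathcal U$ grow doubly exponentially. Define
\[
\Sigma=\{t:u_n(t)\notin\mathcal U\text{ for all }n\},\qquad
\mathcal E=\{q+pt:(u_n(t))_{n\geq0}\text{ is bounded}\}.
\]
The set $\Sigma$ is compact and contains $1$, and $\mathcal E\subset q+p\Sigma$. For $l=2$, $\mathcal E$ is the set studied in \cite{CMV}. The next proposition reduces our problem to the study of $\Sigma$. As in the case of one vertex \cite{MSV}, it comes from the self-similarity of the chain.

\begin{Proposition}\label{spec}
We have $\sigma(S)=q+p\Sigma$.
\end{Proposition}

\begin{proof}
Let $S_n$ be the operator of the machine obtained by treating $n$-blocks as points, and put $T_n=(S_n-q)/p$. This is a stochastic matrix. Suppose that the $(n+1)$-block $I$ consists of the $n$-blocks $I_1<\dots<I_m$. For a bounded function $f$ on $n$-blocks, put $\bar f(I)=f(I_1)$. By definition,
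\[
T_nf(I_k)=f(I_{k+1})\quad(k<m),\qquad T_nf(I_m)=q\bar f(I)+p\,T_{n+1}\bar f(I).
\]
Let $z\in\C^l$ act as multiplication by $z_i$ on the blocks of type $i$. The equation $(T_n-z)f=\varphi$ is equivalent to the relations $f(I_{k+1})=z_{I_k}f(I_k)+\varphi(I_k)$ for $k<m$, which determine $f$ from $\bar f$ and $\varphi$, together with
\[
p\,\big(T_{n+1}-g(z)\big)\bar f(I)=\varphi(I_m)+\sum_{k<m}z_{I_{k+1}}\cdots z_{I_m}\varphi(I_k).
\]
Hence $T_n-z$ is invertible if and only if $T_{n+1}-g(z)$ is. Taking $\varphi$ supported on the last blocks $I_m$, we also get $\|(T_{n+1}-g(z))^{-1}\|\leq p\|(T_n-z)^{-1}\|$.

If $u_n(t)\in\mathcal U$, then $T_n-u_n(t)$ is invertible because $\|T_n\|=1$, and so $T_0-t$ is invertible. Conversely, let $T_0-t$ be invertible. Applying $T_n-u_n(t)$ to the indicator of one block of type $i$ gives
\[
(1+|u_{n,i}(t)|)^{-1}\leq\|(T_n-u_n(t))^{-1}\|\leq p^n\|(T_0-t)^{-1}\| .
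\]
Thus $u_n(t)\in\mathcal U$ for large $n$.
\end{proof}

\section{Topological properties of the spectrum}\label{sec:top}

An algebraic integer $\theta>1$ is a \emph{Pisot number} if its other conjugates have modulus less than $1$. It is a \emph{Salem number} if they have modulus at most $1$, with equality for at least one of them. A \emph{closed quasidisk} is the image of a closed disk under a quasiconformal homeomorphism of $\C$.

\begin{Theorem}\label{main}
Suppose that the characteristic polynomial of $M$ is irreducible over $\Q$. The following are equivalent.
\begin{enumerate}
\item $\theta$ is a Pisot number.
\item There is $\delta<1$ such that, for all $p\in[\delta,1)$, $\sigma(S)$ equals $\mathcal E$ and is a closed quasidisk.
\item For some $p\in(0,1)$, $\sigma(S)$ has finitely many connected components.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{two}
Let $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with no assumption on the characteristic polynomial. Then each of the properties {\rm(2)} and {\rm(3)} holds if and only if
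\[
a+b=c+d\qquad\text{or}\qquad|1+\det M|<a+d .
\]
\end{Theorem}

The last inequality says that the characteristic polynomial is negative at $1$ and positive at $-1$. Equivalently, the second eigenvalue $\mu$ satisfies $|\mu|<1$. If $bc>(\det M)^2$, then $|\mu|=|\det M|/\theta<1$, because $\theta\geq\sqrt{bc}$. We therefore obtain the conjecture of \cite{CMV}, for either sign of the determinant.

\begin{Corollary}
If $bc>(\det M)^2$, there is $\delta\in(\frac12,1)$ such that $\mathcal E$ is connected for all $p\geq\delta$.
\end{Corollary}

\begin{Example}
Pictures are drawn in \cite{CMV} for the matrices
$\left(\begin{smallmatrix}2&1\\3&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&5\\9&2\end{smallmatrix}\right)$.
For the first, the spectrum is a quasidisk when $p$ is close to $1$. For the other two, it has infinitely many components however close $p$ is to $1$.
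\end{Example}

We begin with the sufficiency of the Pisot condition. It does not require irreducibility.

\begin{Proposition}\label{pisot}
If all eigenvalues of $M$ other than $\theta$ have modulus less than $1$, then property {\rm(2)} holds.
\end{Proposition}

\begin{proof}
Let $q$ be a small complex number and $p=1-q$. Given $|w|\geq1$, we look for an orbit of $g$ of the form $u_{n,i}=w^{h_{n,i}}e^{\xi_{n,i}}$, with $\xi_0\in\C\one$ and $\|\xi\|=\sup_{n,i}|\xi_{n,i}|\leq1$. It suffices to solve
\begin{equation}\label{shadow}
\xi_{n+1}=M\xi_n+f_n(\xi),\qquad f_{n,i}(\xi)=\log\frac{1-q\,w^{-h_{n+1,i}}e^{-M_i\xi_n}}{1-q}.
\end{equation}

For a bounded sequence $f$, define $\xi=\mathcal Lf$ by $\xi_0=-\big(\sum_{k\geq0}\theta^{-k-1}\rho f_k\big)\one$ and $\xi_{n+1}=M\xi_n+f_n$. Then $\rho\xi_n=-\sum_{k\geq n}\theta^{n-k-1}\rho f_k$. Moreover $\C^l=\C r\oplus\ker\rho$, and $M$ has spectral radius less than $1$ on $\ker\rho$. So $\mathcal L$ is a bounded operator.

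On the unit ball, $\xi\mapsto f(\xi)$ has norm and Lipschitz constant $O(|q|)$, uniformly in $w$. Hence there is $\varepsilon>0$ such that $\mathcal L\circ f$ is a contraction of that ball for $|q|<\varepsilon$. Its fixed point solves \eqref{shadow}, has norm $O(|q|)$ and is holomorphic in $q$. Put $\psi_q(w)=we^{\xi_{0,1}}$. Then $\psi_0$ is the identity and
\begin{equation}\label{orbit}
u_{n,i}(\psi_q(w))=w^{h_{n,i}}e^{\xi_{n,i}} .
\end{equation}

The map $\psi_q$ is injective if $\varepsilon$ is small. Indeed, let $\psi_q(w)=\psi_q(w')$, and let $\chi=\xi'-\xi$ be the difference of the two fixed points. By \eqref{orbit}, $e^{\chi_{n,i}}=(w/w')^{h_{n,i}}$. So $\chi_{n+1}-M\chi_n$ lies in $2\pi\mathrm{i}\,\Z^l$, and it vanishes because it is $O(|q|)$. Thus $\chi_n=\chi_{0,1}h_n$. This sequence is bounded, so $\chi=0$ and $w=w'$.

We have shown that $\psi_q$ is a holomorphic motion of $\{|w|\geq1\}$. By S\l odkowski's theorem \cite{Sl}, every holomorphic motion over a disk extends to a motion of $\C$ by quasiconformal homeomorphisms. Now take $0<q<\varepsilon$, and let $D$ be the image of the closed unit disk under the extension of $\psi_q$. By \eqref{orbit}, no point outside $D$ lies in $\Sigma$. Also $|u_{n,i}|\leq e$ on $\partial D$, hence on $D$ by the maximum principle. So $\Sigma=D$ and $\mathcal E=q+pD$, and Proposition \ref{spec} finishes the proof.
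\end{proof}

\section{Spectra with finitely many components}\label{sec:finite}

From now on $p\in(0,1)$ is fixed, and $C$ denotes positive constants that do not depend on $n$.

\subsection{The Green function}

Put $\Omega=\C\setminus\Sigma$ and $L_n=(\log|u_{n,i}|)_i$, and let $L_n^+$ be the positive part of $L_n$. With $R=2+\kappa$, let
\[
K_n=\{t:\min_i|u_{n,i}(t)|\leq R\}.
\]
By \eqref{trap}, these sets are compact neighbourhoods of $\Sigma$ that decrease to $\Sigma$. If $u_{n,j}(t)=0$ and $M_{ij}>0$, then $u_{n+1,i}(t)=-\kappa$. So all zeros of the coordinates of $u_n$ lie in $K_{n+1}$.

We have $L_{n+1}^+\leq ML_n^++C\one$ everywhere, and $0\leq L_{n+1}-ML_n\leq C\one$ where $u_n\in\mathcal U$. Therefore $G=\lim\theta^{-n}\rho L_n$ exists locally uniformly on $\Omega$, and it is positive and harmonic there. Put $G=0$ on $\Sigma$. Then
\begin{equation}\label{green}
\theta^nG\leq\rho L_n^++C\ \text{ on }\C,\qquad\rho L_n\leq\theta^nG\ \text{ where }u_n\in\mathcal U .
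\end{equation}
In particular, $G-\log|t|$ is bounded near infinity, so it has a limit $\gamma$ there. Define
\[
D_n=\sup_{K_n}G,\qquad E_n=\theta^nD_n .
\]

\begin{Lemma}\label{depth}
There is $\eta\in(1/\theta,1)$ such that $D_n\leq C\eta^n$. The function $G$ is continuous, $\Omega$ is connected, and
\begin{equation}\label{bw}
L_{n,i}\leq h_{n,i}G+CE_n\ \text{ on }\C,\qquad|L_{n,i}-h_{n,i}G|\leq CE_n\ \text{ on }\{G\geq D_n\}.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $N$ such that $M^N$ has positive entries. There is $\eta\in(1/\theta,1)$ with $M^N(r-r_i\ee_i)\leq(\eta\theta)^Nr$ for all $i$. Let $t\in K_n$ and $x_k=\max_iL^+_{k,i}(t)/r_i$. For $k\leq n$ we have $t\in K_k$, so $L_k^+(t)\leq x_k(r-r_i\ee_i)+C\one$ for some $i$. Hence $x_{k+N}\leq(\eta\theta)^Nx_k+C$, which gives $x_n\leq C(\eta\theta)^n$. By \eqref{green}, $D_n\leq C\eta^n$. It follows that $G$ is continuous. By the maximum principle, $\Omega$ has no bounded component.

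On $\{G>D_n\}$, and so on its closure $\{G\geq D_n\}$, all $|u_{n,i}|$ are at least $R$. By \eqref{green}, $0\leq L_{n,i}\leq E_n/\rho_i$ on $\{G=D_n\}$. Now apply the maximum principle to $L_{n,i}$ on $\{G\leq D_n\}$, and to the harmonic function $L_{n,i}-h_{n,i}G$ on $\{G\geq D_n\}\cup\{\infty\}$.
\end{proof}

\subsection{Uniform bounds}

Until the end of Section \ref{sec:salem} we make the following assumption.

\medskip
\noindent\textbf{Hypothesis F:} The set $\Sigma$ has finitely many components. Moreover, either $l\geq2$ and the characteristic polynomial of $M$ is irreducible, or $l=2$, $\det M\neq0$ and the two row sums are different.
\medskip

In the irreducible case, the eigenvectors of $M$ are the multiples of the Galois conjugates of $\rho$ and $r$. In particular $\beta r\neq0$ for every nonzero $\beta\in\Z^l$. In both cases, each eigenvalue has a left eigenvector $\omega$ with $\omega\one=1$.

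No component of $\Sigma$ is a point, for otherwise $G$ would be harmonic near that point and have a minimum there. So $\Omega\cup\{\infty\}$ is conformally equivalent to a domain bounded by finitely many analytic Jordan curves, and $G$ is its Green function. Hence, for some $\varepsilon>0$, the set $\{0<G<\varepsilon\}$ is a finite union of annuli without critical points of $G$. On each of them the function $s=G+\mathrm{i}G^*$, where $G^*$ is the harmonic conjugate, is a conformal coordinate onto a cylinder: the strip $0<\re s<\varepsilon$ modulo a vertical translation.

\begin{Proposition}\label{bounded}
Under Hypothesis F the sequence $(E_n)$ is bounded. In particular, the $u_n$ are uniformly bounded on $\Sigma$, and $\sigma(S)=\mathcal E$.
\end{Proposition}

\begin{proof}
The second assertion follows from the first and \eqref{bw}. Suppose that $(E_n)$ is unbounded, and fix $\eta'\in(\eta,1)$. Call $m$ a record if $E_m=\max_{n\leq m}E_n$. If $m$ is a record and $D_{m+1}>\eta'D_m$, then $m+1$ is a record. By Lemma \ref{depth}, this cannot go on forever. So there is a sequence of records $m\to\infty$ with
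\[
E_m\to\infty,\qquad D_{m+1}\leq\eta'D_m .
\]
All limits below are taken along this sequence or a subsequence.

Choose a point of $K_m$ where $G=D_m$, with coordinate $s=D_m+\mathrm{i}y_m$ in one of the annuli. Let $U_k(\zeta)$ be the value of $u_{m-k}$ at the point $s=D_m\zeta+\mathrm{i}y_m$ of that annulus. For large $m$, this is defined on any given compact subset of $\Pi=\{\re\zeta>\eta'\}$. The coordinates of $U_0$ have no zeros in $\Pi$, because $G>D_{m+1}$ there.

Since $m$ is a record, $E_{m-k}\leq E_m$ and $D_{m-k}\leq\theta^kD_m$. By \eqref{bw}, the subharmonic functions $E_m^{-1}\log|U_{k,i}|$ are locally uniformly bounded above on $\Pi$, and bounded below for $\re\zeta\geq\theta^k$. Such families are relatively compact in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho}. So we may assume that they converge, in $L^1_{loc}$ and almost everywhere, to subharmonic functions $v_{k,i}$. For $k=0$ the convergence is locally uniform and the limit is harmonic.

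Put $V_k=M^{-k}v_0$, which is harmonic on $\Pi$. By \eqref{trap} and \eqref{bw},
\begin{equation}\label{slope}
v_k=V_k=\theta^{-k}r\re\zeta+O(1)\qquad\text{for }\re\zeta>\theta^k .
\end{equation}
The choice of the base point gives $\min_iV_{0,i}(1)=0$. We shall prove that $V_0\geq0$ on $\Pi$. By the minimum principle some $V_{0,i}$ then vanishes identically, which contradicts \eqref{slope}.

Call an index $j$ \emph{branching} if the $j$-th column of $M$ has at least two nonzero entries.

\smallskip
\noindent\textbf{Claim 1:} If $j$ is branching, then $v_{k,j}=V_{k,j}$ on $\Pi$ for all $k\geq1$.

By \eqref{slope}, it is enough to show that $v_{k,j}$ is harmonic. Let $l=2$. At a zero of $u_{m-k,j}$ we have $u_{m-k+1}=-\kappa\one$, so $G\leq C\theta^{k-m}=o(D_m)$ by \eqref{green}. Thus $U_{k,j}$ has no zeros in $\Pi$ for large $m$, and we are done.

Now let $l\geq3$, so that we are in the irreducible case. Two coordinates of $g$ are constant on $\{z_j=0\}$. Hence $g^k(\{z_j=0\})$ lies in an algebraic set $Z$ of dimension at most $l-2$. Let $\mathcal I_N$ be the space of polynomials of degree at most $N$ that vanish on $Z$. Its codimension among all polynomials of degree at most $N$ is $O(N^{l-2})$, so its dimension $\nu$ is asymptotic to $N^l/l!$. Fix a basis $P_1,\dots,P_\nu$, and let $W$ be the Wronskian of $P_1(U_0),\dots,P_\nu(U_0)$ with respect to $\zeta$. Each $P_i\circ g^k$ is divisible by $z_j$, so
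\begin{equation}\label{div}
W/U_{k,j}^{\,\nu}\ \text{ is holomorphic.}
\end{equation}

For $\beta\in\Z^l\setminus\{0\}$, the function $\beta V_0$ is not constant, by \eqref{slope}. So for almost every $\zeta$ the numbers $\alpha V_0(\zeta)$, $\alpha\in\Z^l$, are distinct, and so are the numbers $\alpha\,\partial_\zeta V_0(\zeta)$. Fix such a $\zeta$, and order the monomials $z^\alpha$ by the value of $\alpha V_0(\zeta)$. After a change of basis, which multiplies $W$ by a constant independent of $m$, the $P_i$ are monic with distinct leading exponents $\alpha_1,\dots,\alpha_\nu$. The derivative of order $n$ of $P_i(U_0)$ at $\zeta$ is then
\[
U_0(\zeta)^{\alpha_i}\,E_m^{\,n}\,\big((2\alpha_i\,\partial_\zeta V_0(\zeta))^n+o(1)\big).
\]
The resulting Vandermonde determinant is not zero. Therefore $E_m^{-1}\log|W(\zeta)|$ tends to $w_N(\zeta)=\sum_i\alpha_iV_0(\zeta)$.

The functions $E_m^{-1}\log|W|$ are subharmonic and, by Cauchy's estimates, locally uniformly bounded above. So they also converge to $w_N$ in $L^1_{loc}$, and \eqref{div} gives $\nu\,\Delta v_{k,j}\leq\Delta w_N$ as distributions. Only $O(N^{l-2})$ exponents of degree at most $N$ are missing from the list $\alpha_1,\dots,\alpha_\nu$. Hence $w_N$ differs from the harmonic function $\sum_{\alpha\geq0,\ \alpha\one\leq N}\alpha V_0$ by $O(N^{l-1})$, locally uniformly. Dividing by $\nu$ and letting $N\to\infty$, we get $\Delta v_{k,j}\leq0$. This proves Claim 1.

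\smallskip
\noindent\textbf{Claim 2:} $V_{0,i}>0$ almost everywhere, for every $i$.

A row of $M$ has at most one nonzero entry in a non-branching column, since $\det M\neq0$. Put $i_0=i$, and let $i_{k+1}$ be the non-branching index with $n_k=M_{i_k,i_{k+1}}>0$, as long as there is one. Column $i_k$ of $M^k$ has a single nonzero entry. By primitivity, the construction stops at some $i_K$. Writing $f_k=U_{k,i_k}(\zeta)$, we have
\[
pf_k+q=b_kf_{k+1}^{n_k}\quad(k<K),\qquad pf_K+q=b_K ,
\]
where $b_k$ is a product of branching coordinates of $U_{k+1}(\zeta)$. This product can be empty only if $k<K$ and $n_k\geq2$.

Let $\mathcal H$ be the countable set of nonempty finite sums of functions $V_{k,j}$, repetitions being allowed. By \eqref{slope}, each $H\in\mathcal H$ equals $\tau\re\zeta+O(1)$ far to the right, with a \emph{slope} $\tau>0$. For almost every $\zeta$, the convergence above holds at $\zeta$, and the elements of $\mathcal H$ take distinct nonzero values at $\zeta$. Fix such a $\zeta$. We say that a number $f$ depending on $m$ has slope $\tau$ if $E_m^{-1}\log|f|\to H(\zeta)$ for some $H\in\mathcal H$ of slope $\tau$. This $\tau$ is unique, slopes add under products, and a number that has a slope tends to $0$ or to $\infty$.

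Put $\tau_k=\theta^{-k}r_{i_k}$. By Claim 1 and $Mr=\theta r$, the number $b_K$ has slope $\tau_K$. For $k<K$, either $b_k$ has slope $\tau_k-n_k\tau_{k+1}$, or it is an empty product and $\tau_k=n_k\tau_{k+1}$. We show by descending induction on $k$ that one of the following holds:
\begin{enumerate}
\item[(i)] $f_k$ has a slope $\tau\leq\tau_k$, and $\tau<\tau_k$ if $f_k\to0$;
\item[(ii)] $f_k$ tends to some $c_k\in\C\setminus\{0\}$, and $f_k-c_k$ has a slope $\tau\leq\tau_k$.
\end{enumerate}
Suppose that $b_k$ is not empty, or that $f_{k+1}$ satisfies (i). Then $pf_k+q$ has a slope at most $\tau_k$. If it tends to $\infty$ we get (i), and if it tends to $0$ we get (ii) with $c_k=-\kappa$. In the remaining case, $b_k$ is empty and $f_{k+1}$ satisfies (ii). Then $f_k\to c_k=(c_{k+1}^{n_k}-q)/p$, and $f_k-c_k$ is asymptotic to a nonzero multiple of $f_{k+1}-c_{k+1}$. Its slope is at most $\tau_{k+1}<\tau_k$. We get (i) if $c_k=0$, and (ii) otherwise.

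Finally, $f_0$ has slope exactly $\tau_0$, because $v_0=V_0$. So it satisfies (i) and tends to $\infty$, that is, $V_{0,i}(\zeta)>0$. This proves Claim 2 and the proposition.
\end{proof}

\begin{Corollary}\label{weak}
Under Hypothesis F, every eigenvalue $\mu\neq\theta$ of $M$ satisfies $|\mu|\leq1$ and $\mu\neq1$.
\end{Corollary}

\begin{proof}
The leading coefficient of $u_{n,i}$ is $p^{-(h_{0,i}+\dots+h_{n-1,i})}$. Letting $t\to\infty$ in \eqref{bw}, we find that the vectors $\log(1/p)\sum_{k<n}h_k-\gamma h_n$ are bounded. Multiplying by $\rho$ gives $\gamma=\log(1/p)/(\theta-1)$. Multiplying by the left eigenvector for $\mu$ then shows that $\sum_{k<n}\mu^k-\mu^n/(\theta-1)$ is bounded. This excludes $\mu=1$. For $\mu\neq1$, it says that $\mu^n\big(\frac1{\mu-1}-\frac1{\theta-1}\big)$ is bounded.
\end{proof}

\section{Eigenvalues of modulus one}\label{sec:neutral}

\subsection{Tangent directions}

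For $z\in\mathcal U$, let $J(z)=\diag\big((1-qz^{-M_i})^{-1}\big)M$. This is the derivative of $g$ in logarithmic coordinates: $d\log u_{n+1}=J(u_n)\,d\log u_n$. By \eqref{trap}, $J(g^nz)$ tends to $M$ doubly exponentially. So
\[
A(z)=\lim_{n\to\infty}M^{-n}J(g^{n-1}z)\cdots J(z)
\]
exists and is invertible, and $A(g(z))J(z)=MA(z)$. Both $A$ and $A^{-1}$ are holomorphic on $\mathcal U$, and bounded where $\min_i|z_i|$ is bounded away from $1$. Hence they are power series in $1/z_1,\dots,1/z_l$ that converge absolutely on $\mathcal U$.

The vector of $1$-forms $\Xi=\lim M^{-n}d\log u_n$ is holomorphic on $\Omega$, and $\rho\,\Xi=2\partial G=ds$. Let a prime denote $d/ds$. At the points of the annuli where $u_n\in\mathcal U$, put
\[
Y_n=\theta^{-n}A(u_n)\big(u_{n,i}'/u_{n,i}\big)_i .
\]
Then
\begin{equation}\label{Y}
Y_n\,ds=\theta^{-n}M^n\Xi,\qquad Y_{n+1}=\theta^{-1}MY_n,\qquad\rho Y_n=1 .
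\end{equation}
Put $x_*=1+\sup_n E_n$ and $\Gamma_n(x)=\{G=x\theta^{-n}\}$. Let $\langle f\rangle_{n,x}$ be the mean of $f$ on $\Gamma_n(x)$ for the probability measure $|ds|/2\pi$.

\begin{Lemma}\label{tangent}
There is a constant $C$ such that, for each $x\geq x_*$ and all sufficiently large $n$,
\[
|u_{n,i}|\geq2,\qquad|L_{n,i}-r_ix|\leq C,\qquad\|Y_n\|\leq C\qquad\text{on }\Gamma_n(x).
\]
If $\omega M=\mu\omega$ with $|\mu|=1$, then $\langle|\omega Y_n|\rangle_{n,x}\to0$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
On $\{G\geq(x_*-1)\theta^{-n}\}$ we have $|u_{n,i}|\geq R$ and, by \eqref{bw}, $|L_{n,i}-h_{n,i}G|\leq C$. This gives the first two bounds. The gradient estimate on disks of radius $\theta^{-n}$ in the coordinate $s$ gives $|u_{n,i}'/u_{n,i}|\leq C\theta^n$, and hence the third.

Normalize $\omega\one=1$, and recall that $\mu\neq1$. Consider
\[
X_n=\mu^{-n}\Big(\omega L_n-\frac{\log(1/p)}{1-\mu}\Big),\qquad X_{n+1}-X_n=\mu^{-n-1}\sum_i\omega_i\log|1-qu_n^{-M_i}| .
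\]
The $X_n$ converge on $\Omega$ to a complex harmonic function $X$ with $2\partial X=\omega\Xi$. We have $|X-X_n|\leq C$ wherever all $|u_{n,i}|\geq2$. At a point with $G$ small, choose $n$ with $x_*\leq\theta^nG\leq\theta x_*$; then $|X_n|\leq C$. So $X$ is bounded on the annuli.

Expand $X$ in a Fourier series on one of the cylinders, and let $c_\lambda$ be the coefficient of $e^{-\lambda s}$. Boundedness gives $\sum_{\lambda>0}|c_\lambda|^2<\infty$. The mean of $y^2|\partial_sX|^2$ on the circle $\re s=y$ is
\[
\sum_{\lambda>0}|c_\lambda|^2(\lambda y)^2e^{-2\lambda y}+O(y^2),
\]
which tends to $0$ with $y$ by dominated convergence. Take $y=x\theta^{-n}$ and note that $|\omega Y_n|=2\theta^{-n}|\partial_sX|$.
\end{proof}

\subsection{The $2\times2$ case}

\begin{Proposition}\label{minus}
Under Hypothesis F with $l=2$, the number $-1$ is not an eigenvalue of $M$.
\end{Proposition}

\begin{proof}
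Suppose that $\omega M=-\omega$ with $\omega\neq0$. Since $\omega r=0$, both entries of $\omega$ are nonzero. The row sums differ, so we may label the vertices so that $r_2<r_1$. Put $P_n=u_n^{M_2}$.

For odd $n$ we choose a polynomial $Q_n$ with three properties: it is divisible by $u_{n,1}u_{n,2}$; it is bounded on $\Gamma_n(x_*)$ uniformly in $n$; and $Q_n/P_n$ tends at infinity to a constant $\Lambda\neq0$ independent of $n$. If $d>0$, take $Q_n=P_n$. If $d=0$, then $\det(M+I)=0$ reads $a+1=bc$, and so $h_{n,1}-bh_{n,2}=(-1)^n(1-b)$. In this case take
\[
Q_n=t^{(b-1)(c-1)}\,u_{n,1}\,u_{n,2}^{\,b(c-1)} .
\]
Here $c\geq2$, the degree of $Q_n$ is $ch_{n,1}$, and the formula for the leading coefficients gives $\Lambda=p^{-(b-1)(c-1)}$.

On $|t|\geq2$ we have
\[
\omega\Xi=(-1)^n\omega\,d\log u_n+\sum_{k\geq n}(-1)^{k+1}\sum_i\omega_i\,d\log\big(1-qu_k^{-M_i}\big).
\]
Multiply by $Q_n$ and integrate over $|t|=2$. The first term becomes a polynomial form and contributes nothing. For a nonconstant polynomial $P$, the form $d\log(1-q/P)$ is asymptotic at infinity to $q(\deg P)\,dt/(tP)$. For large $n$, every $u_k^{M_i}$ in the sum other than $P_n$ has degree greater than $\deg Q_n$. Therefore
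\[
\Big|\oint Q_n\,\omega\Xi\,\Big|=2\pi q\,|\Lambda\omega_2|\,h_{n+1,2}\geq\theta^n/C .
\]
The integrand is holomorphic on $\Omega$, so the contour can be moved to $\Gamma_n(x_*)$. By \eqref{Y} and Lemma \ref{tangent}, the integral is at most $C\theta^n\langle|\omega Y_n|\rangle_{n,x_*}=o(\theta^n)$ in modulus. This is a contradiction.
\end{proof}

\subsection{The Salem case}\label{sec:salem}

\begin{Proposition}\label{salem}
Under Hypothesis F with irreducible characteristic polynomial, $\theta$ is not a Salem number.
\end{Proposition}

Suppose that it is. A conjugate $\mu$ on the unit circle has $1/\mu=\bar\mu$ as a conjugate, so the characteristic polynomial is reciprocal. Hence $l\geq4$, $\det M=1$, and all eigenvalues other than $\theta$ and $1/\theta$ have modulus one. Every row of $M$ has at least two nonzero entries, since a single one would be at least $2$ and would divide $\det M$.

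The vector field $e(z)=\diag(z)A(z)^{-1}r$ on $\mathcal U$ satisfies $Dg(z)e(z)=\theta\,e(g(z))$. The proof of the proposition rests on the following transcendence property of $e$. It fails for $p=1$.

\begin{Lemma}\label{trans}
There are three indices $i_1,i_2,i_3$ such that no nonzero polynomial $F(z,\xi_{i_1},\xi_{i_2},\xi_{i_3})$, homogeneous in $\xi$, vanishes identically for $\xi=e(z)$.
\end{Lemma}

\begin{proof}
Let $\mathcal Y\subset\C^l\times\mathbb P^{l-1}$ be the Zariski closure of the graph of $z\mapsto[e(z)]$. It is irreducible. The dimension $\nu$ of its generic fibre $\mathcal Y_z$ is the transcendence degree over $\C(z)$ of the ratios of the coordinates of $e$. We have to show that $\nu\geq2$, so assume $\nu\leq1$. Let $D$ be the degree of $\mathcal Y_z$. For generic $z$ we have $Dg(z)\mathcal Y_z\subset\mathcal Y_{g(z)}$. Equality holds, since both sides have pure dimension $\nu$ and degree $D$.

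We use the following facts \cite[Chapters 3 and 4]{GKZ}. An effective cycle of dimension $\nu$ and degree $D$ in $\mathbb P^{l-1}$ is determined by its Chow form. This is a polynomial in the entries of a $(\nu+1)\times l$ matrix $\pi$, defined up to a scalar. It is homogeneous of degree $D$ in the maximal minors of $\pi$, and it vanishes exactly when the rows of $\pi$ have a common zero on the cycle. A nonzero limit of Chow forms is a Chow form. In particular, if a monomial of a Chow form has degree $k_j$ in the $j$-th column of $\pi$, then
\begin{equation}\label{col}
k_j\leq D,\qquad\sum_jk_j=(\nu+1)D\leq2D .
\end{equation}

Let $\Phi(z;\pi)$ be the Chow form of $\mathcal Y_z$, scaled so that its coefficients are polynomials in $z$ without a common factor. Then $\Phi(g(z);\pi)$ is the product of $\Phi(z;\pi Dg(z))$ and a rational function of $z$. On $(\C^*)^l$ the map $g$ is a local biholomorphism, so there each of these two forms vanishes identically in $\pi$ only in codimension at least two. The rational function thus has no zeros or poles in $(\C^*)^l$, and it is a monomial:
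\begin{equation}\label{semi}
\Phi(g(z);\pi)=\lambda z^m\,\Phi(z;\pi Dg(z)),\qquad\lambda\neq0,\ m\in\Z^l .
\end{equation}

Put $y=z+\kappa\one$, and expand $\Phi$ in two ways:
\[
\Phi(z;\pi)=\sum_{\beta\in\mathcal N}z^\beta P_\beta(\pi\diag z)=\sum_{\beta\in\mathcal N'}y^\beta Q_\beta(\pi\diag y).
\]
Here $\mathcal N,\mathcal N'\subset\Z^l$ are finite, and $P_\beta,Q_\beta$ are nonzero polynomials. As $\Phi$ is a polynomial in $z$, the column degrees of every monomial of $P_\beta$ satisfy
\begin{equation}\label{pos}
\beta_j+k_j\geq0 .
\end{equation}
We have $g_i(z)+\kappa=z^{M_i}/p$ and $Dg(z)=\diag(z^{M_i}/p)\,M\diag(z)^{-1}$. So \eqref{semi} says that $\phi(\beta)=\beta M-m$ is a bijection from $\mathcal N'$ to $\mathcal N$, and that $Q_\beta(\pi)$ is proportional to $P_{\phi(\beta)}(\pi M)$.

\smallskip
\noindent\textbf{Claim 1:} $\mathcal N$ and $\mathcal N'$ have a common greatest element $\alpha$, with $\phi(\alpha)=\alpha$ and $P_\alpha=Q_\alpha$.

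Passing from $z$ to $y$, or back, replaces each term by the same term plus terms with smaller exponents. So $\mathcal N$ and $\mathcal N'$ have the same maximal elements, with the same coefficients. Since $\phi$ is strictly increasing, $\phi^{-1}$ sends maximal elements to maximal elements, and therefore permutes them. The difference of two of them is then fixed by a power of $M$. No eigenvalue of $M$ is a root of unity, so there is only one.

\smallskip
\noindent\textbf{Claim 2:} For each $j$, some monomial of $P_\alpha$ has $k_j=D$.

The polynomial $P_\alpha(\pi)$ is the limit of $z^{-\alpha}\Phi(z;\pi\diag(z)^{-1})$ as all $z_i\to\infty$, so it is the Chow form of a cycle. By Claim 1 it is proportional to $P_\alpha(\pi M)$, so this cycle is invariant under $M$. The linear span of each component is then invariant under some power $M^n$.

The eigenvalues of $M^n$ are distinct. Indeed, a relation $\mu^n=\mu'^n$ with $\mu\neq\mu'$ would give, by Galois conjugation, a second eigenvalue of modulus $\theta$. So the span contains an eigenvector of $M$. The eigenvectors are conjugates of $r$ and have no zero coordinate. Hence no component lies in a coordinate hyperplane. It follows that $P_\alpha$ does not vanish identically when the first row of $\pi$ is $\ee_j$. As $P_\alpha$ is homogeneous of degree $D$ in that row, Claim 2 follows.

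\smallskip
Put $a_j=\alpha_j+D$. By \eqref{col} and \eqref{pos}, $a_j\geq0$ and $\sum_ja_j\geq(l-2)D>0$. By Claim 1, $\alpha-\mathcal N=(\alpha-\mathcal N')M$ consists of sums of rows of $M$. Each row has at least two nonzero entries, so $\mathcal N$ contains no point $\alpha-n\ee_j$ with $n>0$. Therefore only the term $z^\alpha P_\alpha$ contributes to the exponent $\alpha-a_j\ee_j$ of the expansion in $y$. The monomial given by Claim 2 carries the factor $z_j^{a_j}=(y_j-\kappa)^{a_j}$, and $\kappa\neq0$. Hence $\alpha-a_j\ee_j\in\mathcal N'$, and so $\beta=\alpha-a_jM_j\in\mathcal N$. For any monomial of $P_\beta$, inequality \eqref{pos} reads
\[
a_i\geq a_jM_{ji}+(D-k_i)\qquad\text{for all }i .
\]

Choose $j$ with $a_j$ maximal, so that $a_j>0$. For each $i$ with $M_{ji}>0$, we get $a_i=a_j$, $M_{ji}=1$ and $k_i=D$. By \eqref{col} there are at most two such $i$, so row $j$ has sum $2$. These $a_i$ are again maximal. By primitivity every row has sum $2$. Then $\theta=2$, which is not a Salem number.
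\end{proof}

\begin{proof}[Proof of Proposition \ref{salem}]
Let $\mathcal P\subset\C^l$ be the plane spanned by the eigenvectors for $\theta$ and $1/\theta$. By Lemma \ref{tangent},
\begin{equation}\label{plane}
\langle\operatorname{dist}(Y_n,\mathcal P)\rangle_{n,x}\to0\qquad\text{for every }x\geq x_* .
\end{equation}

Consider the polynomials $F(z,\xi_{i_1},\xi_{i_2},\xi_{i_3})$ that have degree at most $k$ in each $z_i$ and are homogeneous of degree $k$ in $\xi$. They form a space of dimension at least $k^{l+2}/2$. For such an $F$, expand
\[
\widehat F(z,Y):=F\big(z,\diag(z)A(z)^{-1}Y\big)=\sum_{\beta}z^\beta B_\beta(Y),\qquad z\in\mathcal U .
\]
Here every $\beta_i$ is at most $2k$, and $B_\beta$ is a form of degree $k$ that depends linearly on $F$. There are $O(k^l)$ such exponents with $\beta r\geq-1$. The vanishing of one $B_\beta$ on $\mathcal P$ amounts to $k+1$ linear conditions. So for large $k$ we can fix $F\neq0$ such that
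\begin{equation}\label{aux}
B_\beta|_{\mathcal P}=0\qquad\text{whenever }\beta r\geq-1 .
\end{equation}
By Lemma \ref{trans}, $\widehat F(z,r)$ is not identically zero.

We shall use one estimate twice. Let $\tau$ be real. The set of $\beta\in\Z^l$ with all $\beta_i\leq2k$ and $\beta r<\tau$ has a finite set $\mathcal M_\tau$ of maximal elements (Dickson's lemma), and each of its elements lies below one of them. By absolute convergence, for $Y$ bounded and all $|z_i|\geq2$,
\begin{equation}\label{tail}
\sum_{\beta r<\tau}|z^\beta B_\beta(Y)|\leq C_\tau\sum_{\beta\in\mathcal M_\tau}|z^\beta| .
\end{equation}

\smallskip
\noindent\textbf{Claim:} If $z\in\mathcal U$ and $\rho Y=1$, then $\widehat F(g^jz,\theta^{-j}M^jY)\neq0$ for some $j\geq0$.

Each sequence $b_\beta(j)=B_\beta(\theta^{-j}M^jY)$ is a finite linear combination of geometric sequences with nonzero ratios, and it tends to $B_\beta(r)$. So these sequences are not all zero. The numbers $\beta r$ are distinct, and only finitely many of them exceed any given bound. Among the $\beta$ with $b_\beta\not\equiv0$, take the one with the largest $\beta r$. By \eqref{trap}, the vector $\theta^{-j}(\log|(g^jz)_i|)_i$ tends to a positive multiple of $r$. Hence \eqref{tail} gives
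\[
\widehat F(g^jz,\theta^{-j}M^jY)=(g^jz)^\beta\big(b_\beta(j)+O(e^{-\epsilon\theta^j})\big)
\]
for some $\epsilon>0$. Since $\limsup|b_\beta(j)|^{1/j}>0$, the claim follows.

\smallskip
Put $F_n=F(u_n,\theta^{-n}u_n')=\widehat F(u_n,Y_n)$. By Lemma \ref{tangent}, on $\Gamma_n(x_*)$ the pair $(u_n,Y_n)$ stays in a fixed compact subset of $\mathcal U\times\{\rho Y=1\}$. By the claim, compactness and \eqref{Y}, there are $N$ and $c_0>0$ such that, for all large $n$,
\begin{equation}\label{lower}
\Psi_n:=\max_{0\leq j\leq N}|F_{n+j}|\geq c_0\qquad\text{on }\Gamma_n(x_*).
\end{equation}

Each $F_n$ is the product of $(dt/ds)^k$ and a polynomial in $t$. So $\log\Psi_n-k\log|dt/ds|$ extends to a subharmonic function on $\C$. By Green's formula, its mean over $\{G=y\}$ is a nondecreasing function of $y$. The function $\log|dt/ds|$ is harmonic on the cylinders, so its mean is an affine function of $y\in(0,\varepsilon)$. Thus \eqref{lower} gives, for every fixed $x\geq x_*$,
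\begin{equation}\label{liminf}
\liminf_{n\to\infty}\langle\log\Psi_n\rangle_{n,x}\geq\log c_0 .
\end{equation}

For an upper bound, replace $Y_n$ by the nearest point of $\mathcal P$. By \eqref{aux}, by \eqref{tail} with $\tau=-1$, and by Lemma \ref{tangent}, we get for large $n$
\[
|F_n|\leq Ce^{-x}+C_x\operatorname{dist}(Y_n,\mathcal P)\qquad\text{on }\Gamma_n(x),
\]
where $C$ does not depend on $x$. Since $\Gamma_n(x)=\Gamma_{n+j}(\theta^jx)$, this and \eqref{plane} give $\limsup_n\langle\Psi_n\rangle_{n,x}\leq(N+1)Ce^{-x}$. The logarithm is concave, so for large $x$ this contradicts \eqref{liminf}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{pisot} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). If $l=1$, then $\theta$ is an integer and hence a Pisot number. If $l\geq2$, Hypothesis F holds by Proposition \ref{spec}. By Corollary \ref{weak}, $\theta$ is a Pisot or a Salem number, and Proposition \ref{salem} excludes the second case.
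\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
If $a+b=c+d$, then $u_{n,1}=u_{n,2}$ are the polynomials attached to the $1\times1$ matrix $(a+b)$. So (2) holds by Propositions \ref{spec} and \ref{pisot}. If the second eigenvalue $\mu$ satisfies $|\mu|<1$, Proposition \ref{pisot} applies directly. In the remaining case the row sums differ and $\mu$ is real with $|\mu|\geq1$. If (3) held, so would Hypothesis F. Corollary \ref{weak} would give $\mu=-1$, contrary to Proposition \ref{minus}.
\end{proof}

\section{Generalization}\label{sec:gen}

For $l\geq3$ and a reducible characteristic polynomial, we have only proved the sufficient condition of Proposition \ref{pisot}. It is not necessary in general. Suppose that the vertices are divided into classes so that, for each class $\mathcal C$, the sum $\sum_{j\in\mathcal C}M_{ij}$ depends only on the class of $i$. Then $u_{n,i}$ also depends only on the class of $i$, and $\sigma(S)$ is the spectrum attached to the smaller matrix formed by these sums. Equal row sums are the simplest example.

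\begin{question}
If $\sigma(S)$ is connected for some $p<1$, does $M$ or one of these smaller matrices satisfy the hypothesis of Proposition \ref{pisot}?
\end{question}

We have also not determined the exact set of $p$ for which the spectrum is connected in the Pisot case, and we have not treated rows of sum one or nonstationary diagrams.

\end{document}
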